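\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of uniformization for Deligne-Mumford curves]
{A short proof of the uniformization theorem for Deligne-Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrend and Noohi that the simply
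connected analytic Deligne-Mumford curves are the upper half-plane, the
complex plane and the weighted projective lines. Apart from the
uniformization of Riemann surfaces, the proof uses only local charts and
covering spaces. The same argument presents every spherical curve as a
quotient of $\bC^2-\{0\}$, and classifies these curves without the use of
2-groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary route from the
uniformization of Riemann surfaces to that of Deligne-Mumford analytic curves.

By the theorem of Koebe and Poincar\'e, a simply connected Riemann surface is
isomorphic to $\bH$, $\bC$ or $\bP^1$. Once points are allowed to have finite
automorphism groups, the sphere is joined by the {\em weighted projective
lines} $\PP(m,n)=[(\bC^2-\{0\})/\bC^*]$, where $t\in\bC^*$ acts as
$\diag(t^m,t^n)$. Behrend and Noohi proved that nothing else appears.

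\begin{thm}[{\cite[Theorem 1.1]{BN}}]\label{T:main}
A Deligne-Mumford curve is simply connected if and only if it is isomorphic
to $\bH$, to $\bC$, or to $\PP(m,n)$ for some $m,n\geq 1$.
\end{thm}

The proof in \cite{BN} writes the curve as a gerbe over an orbifold. It finds
the simply connected orbifolds using van Kampen's theorem for stacks,
classifies gerbes over stacky discs and then over orbifold weighted projective
lines, and computes the fundamental group of each of these gerbes; see
\cite{Chiatti} for an exposition of the theorem. The later work known to us
keeps the division into an orbifold and a gerbe. Ghosh and Klingner
\cite[Section 5]{GK} prove the algebraic version for proper curves by way of
rigidification. Nienhaus and Wulle \cite[Section 5]{NW} find the simply
connected ineffective orbifolds over weighted projective spaces from the
cohomological classification of gerbes and a computation of orbifold homotopy
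groups.

We do not form the underlying orbifold or classify any gerbes, and we need no
van Kampen theorem, homotopy exact sequence or cohomology. Instead, we
construct the presentation of the curve $\X$ directly. In the main case the
coarse moduli space is $\bP^1$, and the only possible orbifold points are $0$
and $\infty$, of orders $a$ and $b$, say. The map
$z_1^a/z_2^b\colon\bC^2-\{0\}\to\bP^1$ lifts locally to $\X$, and the local
lifts can be patched because $\bC^2-\{0\}$ is homeomorphic to $S^3\times\bR$.
The symmetries of a lift form a one-dimensional Lie group $E$, and
$\X\cong[(\bC^2-\{0\})/E]$. If $\X$ is simply connected, then $E$ is
connected, which forces it to be $\bC^*$.

This construction does not require $\X$ to be simply connected. It therefore
also classifies the {\em spherical} curves, that is, those covered by a
weighted projective line. In \cite{BN} this is done by computing the
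automorphism 2-group of $\PP(m,n)$ and classifying maps into it. To state the
results, fix $m,n\geq1$. Let $T$ be $\GL_2$ if $m=n$, and its diagonal
subgroup if $m\neq n$. A {\em triple} $(\iota,E,\rho)$ consists of a complex
algebraic group $E$, a central embedding $\iota\colon\bC^*\to E$ of finite
index, and a homomorphism $\rho\colon E\to T$ with
$\rho\iota(t)=\diag(t^m,t^n)$.

\begin{thm}[{\cite[Theorem 1.3, Corollaries 9.6 and 9.8]{BN}}]\label{T:triples}
The Deligne-Mumford curves with universal cover $\PP(m,n)$ are, up to
isomorphism, the stacks $[(\bC^2-\{0\})/E]$ defined by triples. Two triples
define isomorphic curves if and only if there is an isomorphism
$j\colon E\to E'$ such that $j\iota=\iota'$ and $\rho'j$ is conjugate to
$\rho$ in $T$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{BN}}]\label{T:pairs}
Suppose $m\neq n$, and put $d=\gcd(m,n)$. Up to isomorphism, Deligne-Mumford
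curves with universal cover $\PP(m,n)$ correspond bijectively to pairs
$(K,\chi)$ consisting of a finite group $K$ with a central embedding of
$\mu_d$, and a character $\chi$ of $K/\mu_d$.
\end{thm}

Several ingredients have earlier sources. Proposition \ref{P:points} follows
the outline given after \cite[Remark 5.8]{BN}, and its matrices are a
classical variant of that remark. Lemma \ref{L:lifts} proves by hand a special
case of Giraud's obstruction theory \cite{Giraud}. Henriques and Metzler
\cite{HM} already approach the presentation of an ineffective orbifold through
an equivariant gerbe on a manifold. The group $E$ is modelled on Mumford's
theta group \cite{Mumford}, and the groups $G_{a,b}$ below are familiar from
the quotient construction of toric stacks \cite{FMN}. Our contribution is to
combine these ideas in Proposition \ref{P:quotient}, which replaces both the
gerbe computations and the 2-group theory.

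Section \ref{S:notation} fixes notation and lists the background we use. In
Section \ref{S:points} we bound the number of orbifold points of a simply
connected curve, and in Section \ref{S:lifts} we construct quotient
presentations. Theorem \ref{T:main} follows in Section \ref{S:main}. Section
\ref{S:spherical}, which is not needed for it, proves Theorems
\ref{T:triples} and \ref{T:pairs}.

\tableofcontents

\section{Notation and background}\label{S:notation}

A {\em Deligne-Mumford curve} $\X$ is a connected, smooth, separated analytic
Deligne-Mumford stack of dimension one. We do not assume it to be of finite
type. We write $\pi\colon\X\to S$ for the map to its coarse moduli space,
$\bD$ for the unit disc, $\mu_e$ for the group of $e$-th roots of unity, and
$E^0$ for the identity component of a Lie group $E$. Besides the theorem of
Koebe and Poincar\'e quoted above \cite[Chapter IV]{FK}, we use the following
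generalities.

\vspace{0.1in}
\noindent{\bf Charts.}
Let $R\rightrightarrows U$ be an \'etale groupoid presenting $\X$, and let
$x\in U$. The arrows from $x$ to itself form a finite group $I$, the inertia
group. They extend to local sections of $R$, and so $I$ acts on arbitrarily
small neighborhoods of $x$. Since $R\to U\times U$ is closed, a small enough
such neighborhood carries no other arrows. Averaging a coordinate makes the
action linear. Thus $S$ is a Riemann surface, and each $s\in S$ is the center
of a disc, with coordinate $w$, over which $\pi$ is
\[
  [\bD/I]\to\bD,\qquad w=z^e,
\]
where $I$ acts through a surjective character $\theta\colon I\to\mu_e$. We fix
such a chart for every $s$. We call $e=e(s)$ the {\em order} of $s$, and call
$s$ an {\em orbifold point} if $e(s)>1$.

\vspace{0.1in}
\noindent{\bf Coverings.}
A covering of $\X$ amounts to a covering space of $U$ for each Riemann surface
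$U$ \'etale over $\X$, compatibly with pullback. A covering of $[M/E]$ amounts
to an $E$-equivariant covering space of $M$. The usual Galois theory holds
\cite[Section 18]{Noohi}: $\X$ is simply connected if and only if all its
coverings are trivial, and $\X$ has a universal cover, which is Galois and
unique up to isomorphism.

\section{Orbifold points of simply connected curves}\label{S:points}

In this section $\X$ is a simply connected Deligne-Mumford curve.

\begin{lem}\label{L:cover}
Let $Z\subset S$ be finite, and let $Y\to S-Z$ be a covering space whose
monodromy around each $s\in Z$ has order dividing $e(s)$. Then $Y$ is trivial.
\end{lem}

\begin{proof}
If $U\to\X$ is \'etale, then $U\to S$ has local degree $e(s)$ at each point
over $s$. So the pullback of $Y$ has trivial monodromy around the points of
$U$ over $Z$, and extends uniquely to a covering space of $U$. By uniqueness,
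these extensions form a covering of $\X$, which must be trivial. Hence every
point of $Y$ is in the image of a morphism $\pi^{-1}(S-Z)\to Y$ over $S-Z$. As
$Y$ is a space, this morphism factors through the coarse moduli space $S-Z$.
So $Y$ has a section through every point.
\end{proof}

\begin{prop}\label{P:points}
Either $S$ is $\bH$ or $\bC$ and there are no orbifold points, or $S$ is
$\bP^1$ and there are at most two.
\end{prop}

\begin{proof}
The lemma with $Z=\emptyset$ shows that $S$ is simply connected, so it is
$\bH$, $\bC$ or $\bP^1$. In the first two cases, the lemma applied to the
connected covering $y^{e(s)}=z-s$ of $S-\{s\}$ gives $e(s)=1$ for every $s$.

Suppose that $S=\bP^1$, and that $Z$ consists of three points of orders
$a,b,c\geq2$. Put $\alpha=\exp(\pi i/a)$, $\beta=\exp(\pi i/b)$ and
\[
 A=\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad
 B=\begin{pmatrix}\beta&0\\t&\beta^{-1}\end{pmatrix},
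\]
with $t$ chosen so that $\tr AB=\alpha\beta+(\alpha\beta)^{-1}+t$ equals
$2\cos(\pi/c)$. The eigenvalues show that $A$, $B$, $AB$ have orders $a$, $b$,
$c$ in $\PGL_2$. The group $\pi_1(S-Z)$ is free on loops around the first two
points whose product is a loop around the third. Sending these generators to
$A$ and $B$ defines a non-trivial covering space that contradicts the lemma.
\end{proof}

\section{Lifting maps from the coarse moduli space}\label{S:lifts}

In this section $\X$ is an arbitrary Deligne-Mumford curve.

\subsection{Roots and lifts}

\begin{defn}
Let $f\colon N\to S$ be a holomorphic map from a complex manifold. A {\bf
root} of $f$ at $x\in N$ is a germ $u$ of a holomorphic function at $x$ such
that $du(x)\neq0$ and $u^e=w\circ f$, where $e$ and $w$ belong to the chart
centered at $f(x)$. We call $f$ {\bf adapted} if it has a root at every point.
A {\bf lift} of $f$ is a morphism $p\colon N\to\X$ with $\pi p=f$.
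\end{defn}

If $u$ is a root, the solutions of $v^e=w\circ f$ are the roots $\zeta u$,
$\zeta\in\mu_e$. A morphism to $[\bD/I]$ is locally given by a map to $\bD$.
So, for adapted $f$, every root at $x$ defines a lift near $x$, and every lift
is isomorphic near $x$ to one of these. By the definition of a quotient stack,
the isomorphisms between the lifts defined by $u$ and $v$, over any connected
open set where both are defined, are
\begin{equation}\label{E:isom}
  \operatorname{Isom}(u,v)=\{\gamma\in I \mid \theta(\gamma)u=v\}.
\end{equation}

\begin{lem}\label{L:lifts}
Let $f\colon N\to S$ be adapted.
\begin{itemize}
\item[$\mathbf{i.}$] The sheaf of isomorphisms between two lifts of $f$ is a
covering space of $N$ with finite non-empty fibers. In particular, if $N$ is
simply connected, the two lifts are isomorphic, and every germ of an
isomorphism extends uniquely to $N$.
\item[$\mathbf{ii.}$] If $N$ is $\bH$, $\bC$ or $\bC^2-\{0\}$, then $f$ has a
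lift.
\end{itemize}
\end{lem}

\begin{proof}
{\em Part} ($\mathbf{i}$). If $v=\zeta u$, the set \eqref{E:isom} is
$\theta^{-1}(\zeta)$, whatever the connected open set. It is finite and
non-empty.

\vspace{0.1in}
\noindent{\em Part} ($\mathbf{ii}$). By ($\mathbf{i}$), lifts over two open
sets with simply connected intersection can be glued. Suppose first that $N$
is homeomorphic to $\bR^k$. If a closed box had no neighborhood admitting a
lift, the same would be true of one of its two halves. Repeated halving would
then contradict the existence of local lifts. So there is a lift $p_j$ on each
cube $(-j,j)^k$. By ($\mathbf{i}$) we may identify each $p_j$ with the
restriction of $p_{j+1}$, and then the $p_j$ glue to a lift on $N$.

Finally, removing one pole or the other from $S^3$ covers
$\bC^2-\{0\}\approx S^3\times\bR$ by two copies of $\bR^4$ with simply
connected intersection.
\end{proof}

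\subsection{Quotient presentations}

\begin{prop}\label{P:quotient}
Let $M$ be $\bH$, $\bC$ or $\bC^2-\{0\}$. Let $G$ be a complex Lie group of
dimension $\dim M-1$ acting holomorphically on $M$, and let $f\colon M\to S$
be surjective, adapted and $G$-invariant. Assume that, for each $s\in S$, the
group $G$ acts simply transitively on the pairs $(x,u)$ with $f(x)=s$ and $u$
a root at $x$. Then $\X\cong[M/E]$, where $E$ is a complex Lie group acting
through a surjective homomorphism $\rho\colon E\to G$ with finite kernel.
\end{prop}

\begin{proof}
Choose a lift $p\colon M\to\X$ of $f$. The morphisms $(g,x)\mapsto p(x)$ and
$(g,x)\mapsto p(gx)$ lift the same adapted map $G\times M\to S$, so the
isomorphisms between them form a finite covering space of $G\times M$. Since
$M$ is simply connected, this covering is $E\times M$ for a finite surjective
covering $\rho\colon E\to G$. By \eqref{E:isom}, its restriction to
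$\{g\}\times M$ is the sheaf of isomorphisms from $p$ to $p\circ g$. Hence
\begin{equation}\label{E:group}
  E=\{(g,\varphi)\mid g\in G,\ \varphi\colon p\xrightarrow{\sim}p\circ g\}.
\end{equation}
This is a group under $(g,\varphi)(h,\psi)=(gh,h^*\varphi\circ\psi)$.
Composing and inverting the tautological isomorphism over $E\times M$ gives
isomorphisms over $E\times E\times M$ and $E\times M$, and by \eqref{E:isom}
these are locally constant elements of $I$. So the group operations are
continuous. They cover those of $G$, and are therefore holomorphic.

Since $f$ is surjective and roots are submersions, $p$ is a surjective
submersion. Hence $\X$ is presented by the groupoid
$M\times_{\X}M\rightrightarrows M$, whose arrows form a manifold of dimension
$2\dim M-1=\dim(E\times M)$. We have a holomorphic map of groupoids over $M$,
\[
 \Phi\colon E\times M\to M\times_{\X}M,\qquad
 \big((g,\varphi),x\big)\mapsto\big(\varphi_x\colon p(x)\to p(gx)\big).
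\]
A holomorphic bijection between complex manifolds of equal dimension is
biholomorphic, so it remains to show that $\Phi$ is bijective.

Fix $x,y\in M$. Neither groupoid has an arrow from $x$ to $y$ unless
$f(x)=f(y)$. In that case, identify $p$ with a root $u$ near $x$ and with a
root $v$ near $y$. Since $u(x)=v(y)=0$, the arrows $p(x)\to p(y)$ are all the
elements $\gamma\in I$. On the other side, giving $\varphi$ is the same as
giving its germ at $x$, by Lemma \ref{L:lifts}. So the elements of $E$ taking
$x$ to $y$ are the pairs $(g,\gamma)\in G\times I$ with
\[
  gx=y,\qquad \theta(\gamma)u=v\circ g,
\]
and $\Phi$ sends such a pair to $\gamma$. By simple transitivity, each
$\gamma$ occurs with exactly one $g$.
\end{proof}

For $a,b\geq1$, put
\[
  G_{a,b}=\{\diag(\lambda,\nu)\in\GL_2\mid\lambda^a=\nu^b\}.
\]
Its identity component is $\bC^*$, embedded by
$t\mapsto\diag(t^{b/k},t^{a/k})$ with $k=\gcd(a,b)$.

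\begin{cor}\label{C:two}
If $S\cong\bP^1$ and there are at most two orbifold points, then
$\X\cong[(\bC^2-\{0\})/E]$, where $E$ acts through a surjection onto some
$G_{a,b}$ with finite kernel.
\end{cor}

\begin{proof}
We may assume that $e=1$ on $\bC^*$. Let $a=e(0)$ and $b=e(\infty)$, and take
$G=G_{a,b}$ and $f(z_1,z_2)=z_1^a/z_2^b$. The hypotheses of the proposition
can be checked in any local coordinates on $S$, since a change of coordinate
multiplies the roots by a $G$-invariant unit. Over $\bC^*$, the map $f$ is a
submersion and its fibers are free $G$-orbits. Over $0$, the roots are the
germs $z_1/\eta$, with $\eta$ a branch of $z_2^{b/a}$. So the pairs $(x,u)$
over $0$ correspond to the points $(\eta,z_2)\in\bC^*\times\bC^*$ with
$\eta^a=z_2^b$. This is $G$, acting on itself by multiplication. The case of
$\infty$ is symmetric.
\end{proof}

\section{Uniformization of Deligne-Mumford curves}\label{S:main}

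\begin{proof}[Proof of Theorem \ref{T:main}]
The curves $\bH$ and $\bC$ are simply connected. So is $\PP(m,n)$: a covering
space of $\bC^2-\{0\}$ is trivial, and an action of the connected group
$\bC^*$ preserves each sheet.

Conversely, let $\X$ be simply connected. Whenever $\X\cong[M/E]$ with $M$
connected, $[M/E^0]\to\X$ is a connected covering with fiber $E/E^0$, so $E$
is connected. By Proposition \ref{P:points} there are two cases.

\vspace{0.1in}
\noindent{\em Case A: $S$ is $\bH$ or $\bC$, with no orbifold points.}
Proposition \ref{P:quotient}, with $M=S$, $f$ the identity and $G$ trivial,
gives $\X\cong[S/E]$ with $E$ finite. Being connected, $E$ is trivial, and
$\X\cong S$.

\vspace{0.1in}
\noindent{\em Case B: $S$ is $\bP^1$, with at most two orbifold points.}
Corollary \ref{C:two} gives $\X\cong[(\bC^2-\{0\})/E]$. Being connected, $E$
is a finite connected covering group of $G_{a,b}^0\cong\bC^*$, so it is
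$\bC^*$, mapping by $t\mapsto t^d$ for some $d\geq1$. It therefore acts
diagonally with positive weights $m$ and $n$, and $\X\cong\PP(m,n)$.
\end{proof}

\section{Classification of spherical curves}\label{S:spherical}

Throughout this section $M=\bC^2-\{0\}$ and $d=\gcd(m,n)$. The first two
subsections prove Theorem \ref{T:triples}, and the third deduces Theorem
\ref{T:pairs}.

\subsection{Spherical curves as quotient stacks}

The group $E$ of a triple acts on $M$ properly and with finite stabilizers,
because its finite index subgroup $\iota(\bC^*)$ does. So $[M/E]$ is a
Deligne-Mumford curve, and $[M/\iota(\bC^*)]=\PP(m,n)$ is its universal cover.

Conversely, let $\X$ have universal cover $\PP=\PP(m,n)$. The coarse moduli
space of $\PP$ is $\bP^1$, with orders $n/d$ at $0$, $m/d$ at $\infty$, and
$1$ elsewhere. The deck transformations act on it through a group $\Gamma$ of
M\"obius transformations preserving these orders. The orbits of $\Gamma$ are
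the fibers of the induced map $q\colon\bP^1\to S$. Hence $\Gamma$ is finite
and $S=\bP^1/\Gamma\cong\bP^1$. Since $\PP\to\X$ is \'etale,
\[
  e_{\X}(q(z))=|\Gamma_z|\cdot e_{\PP}(z),
\]
where $\Gamma_z$ is the stabilizer of $z$.

\vspace{0.1in}
\noindent{\em The case $m\neq n$.}
Here $\PP$ has one orbifold point, or two of different orders, and $\Gamma$
fixes them. A finite group of M\"obius transformations with a fixed point has
a second one and acts freely away from the two. So $\X$ has at most two
orbifold points, and Corollary \ref{C:two} applies.

\vspace{0.1in}
\noindent{\em The case $m=n$.}
Here $e_{\PP}=1$. The roots of $q$ at $z$ are $|\Gamma_z|$ local coordinates,
which $\Gamma_z$ permutes freely, hence simply transitively. Their pullbacks
are the roots of the composite $f\colon M\to\bP^1\to S$. As the scalars act
simply transitively on the fibers of $M\to\bP^1$, Proposition
\ref{P:quotient} applies to $f$ and the preimage $G\subset\GL_2$ of $\Gamma$.

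\vspace{0.1in}
In both cases $\X\cong[M/E]$, where $\rho\colon E\to G\subset T$ is surjective
with finite kernel, and $G^0\cong\bC^*$ is central of finite index in $G$. As
in Case B above, there is an isomorphism $\iota\colon\bC^*\to E^0$ with
$\rho\iota(t)=\diag(t^{m'},t^{n'})$ and $m',n'\geq1$. It is central, because
the commutator of $\iota(t)$ with a given element of $E$ is a continuous
function of $t$ with values in $\ker\rho$. As a central extension of a finite
group by $\bC^*$, the group $E$ is algebraic, and so is $\rho$. Finally,
$\PP(m',n')$ is a universal cover of $\X$, so it is isomorphic to $\PP(m,n)$.
The weights of a weighted projective line are the two largest orders of
inertia groups of its points, counted with multiplicity. So $(m',n')=(m,n)$,
after exchanging the coordinates if necessary.

\subsection{Isomorphisms}

Triples related as in Theorem \ref{T:triples} clearly define isomorphic
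curves. For the converse, let $(\iota,E,\rho)$ be a triple, put $G=\rho(E)$,
let $p\colon M\to\X=[M/E]$ be the quotient map, and put $f=\pi p$. The map $f$
is adapted, since $p$ is a submersion. We use primes for a second triple.

\begin{lem}\label{L:recover}
The group $E$ is isomorphic over $G$ to the group \eqref{E:group} formed
from $p$.
\end{lem}

\begin{proof}
An isomorphism $p\to p\circ g$ is a holomorphic map $\epsilon\colon M\to E$
with $\rho(\epsilon(x))x=gx$. Each coset of $G^0$ contains only finitely many
matrices with eigenvalue $1$, so $G$ acts freely away from finitely many
lines. Hence $\epsilon$ takes values in the finite set $\rho^{-1}(g)$, and is
constant.
\end{proof}

\begin{lem}\label{L:h}
Let $F\colon\X\to\X'$ be an isomorphism, inducing $\sigma\colon S\to S'$.
There are an automorphism $h$ of $M$ and an element $c\in T$ such that
$f'h=\sigma f$, $cGc^{-1}=G'$, and $hgh^{-1}=cgc^{-1}$ for all $g\in G$.
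\end{lem}

\begin{proof}
Suppose $m=n$. Then $G$ and $G'$ are the preimages of finite subgroups
$\Gamma$ and $\Gamma'$ of $\PGL_2$. A lift of $F$ to the universal covers
induces a M\"obius transformation lying over
$\sigma\colon\bP^1/\Gamma\to\bP^1/\Gamma'$, and so conjugating $\Gamma$ to
$\Gamma'$. Let $h=c$ be a matrix representing it.

Suppose $m\neq n$, say $m>n$. The character $\lambda^{n/d}\nu^{-m/d}$
identifies $T/G^0$ with $\bC^*$, and $G/G^0$ with some $\mu_k$. So $G=G_{a,b}$
with $a=kn/d<b=km/d$, and we may identify $f$ with $z_1^a/z_2^b$. The orders
are $a$ at $0$, $b$ at $\infty$, and $1$ elsewhere. Since $\sigma$ preserves
orders, $b=b'$, so $G=G'$ and $f=f'$. For the same reason
$\sigma(z)=\xi^az+\tau$, where $\xi\neq0$, and $\tau=0$ unless $a=1$. The map
$h(z_1,z_2)=(\xi z_1+\tau z_2^b,\,z_2)$ covers $\sigma$ and commutes with $G$,
so we can take $c=1$.
\end{proof}

Now $Fp$ and $p'h$ lift the same adapted map $f'h$, so they are isomorphic by
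Lemma \ref{L:lifts}. Transporting pairs $(g,\varphi)$ along $F$, this
isomorphism, and $h$, we obtain from Lemma \ref{L:recover} a group isomorphism
$j\colon E\to E'$ with $\rho'j=c\rho c^{-1}$. The map
$t\mapsto j(\iota(t))\iota'(t)^{-1}$ is a homomorphism from the divisible
group $\bC^*$ to the finite group $\ker\rho'$, so it is trivial. Thus
$j\iota=\iota'$, and in particular $j$ is algebraic. This proves Theorem
\ref{T:triples}. \qed

\subsection{The pairs $(K,\chi)$}

Let $m\neq n$. Then $T$ is abelian, so by Theorem \ref{T:triples} we have only
to classify triples up to isomorphism. Fix integers $r,s$ with $sm+rn=d$. For
$\rho=\diag(\rho_1,\rho_2)$, put
\[
  \delta=\rho_1^s\rho_2^r,\qquad \chi=\rho_1^{-n/d}\rho_2^{m/d}.
\]
The matrix of exponents has determinant $1$. So giving $\rho$ is the same as
giving characters $\delta$ and $\chi$ of $E$ with $\delta\iota(t)=t^d$ and
$\chi\iota=1$. The group $K=\ker\delta$ meets $\iota(\bC^*)$ in
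$\iota(\mu_d)$, and $E=\iota(\bC^*)K$ because $\delta\iota$ is surjective.
Hence $E=(\bC^*\times K)/\mu_d$, with $\mu_d$ embedded antidiagonally, and
$\chi$ is a character of the finite group $E/\iota(\bC^*)=K/\mu_d$.
Conversely, a pair $(K,\chi)$ defines the triple
\[
  E=(\bC^*\times K)/\mu_d,\qquad \iota(t)=(t,1),\qquad
  \rho(t,\kappa)=\diag\big(t^m\chi(\kappa)^{-r},\,t^n\chi(\kappa)^{s}\big).
\]
The two constructions are mutually inverse, and they match isomorphisms of
triples with isomorphisms of pairs, that is, isomorphisms $K\to K'$ respecting
$\chi$ and the embedding of $\mu_d$. This proves Theorem \ref{T:pairs}, with
the same bijection as in \cite[Section 9.1]{BN}. \qed

\end{document}
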